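\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\rr}{\mathbf R}
\newcommand{\nn}{\mathbf N}
\newcommand{\zz}{\mathbf Z}
\newcommand{\cs}{\mathcal S}
\newcommand{\ck}{\mathcal K}
\newcommand{\cq}{\mathcal Q}
\newcommand{\lan}[1]{\langle #1\rangle}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\allowdisplaybreaks

\begin{document}

\title[The exact range of the Kato-Ponce inequality]{The Exact Range of the Kato-Ponce Inequality with Polynomial Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parameters for which the Kato-Ponce inequality for $J^s=(1-\Delta)^{s/2}$ holds, when the two products on its right side have independent Lebesgue exponents in $(0,\infty]$ and independent tempered weights. These weights include $\lan x^a$ for every real $a$. For exponents in $[1,\infty]$ and the usual range of $s$, the strong-type inequality holds with one family of exceptions: it fails when both derivatives are in $L^1$, both functions are in $L^q$ with $1<q<\infty$, and $s\le n(1-1/q)$. It holds for $q=\infty$ and all $s>0$. The exponents of the undifferentiated factors may be arbitrarily small, so the target exponent can go below $1/2$.
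\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fractional Leibniz rules bound a fractional derivative of a product by derivatives of its factors. They go back to the work of Kato and Ponce \cite{KP} on the Euler and Navier-Stokes equations and of Kenig, Ponce and Vega \cite{KPV} on dispersive equations. The version most often used is
\begin{equation}\label{eq:kp0}
\|J^s(fg)\|_p\ls \|J^sf\|_{p_1}\|g\|_{p_2}+\|f\|_{q_1}\|J^sg\|_{q_2},
\end{equation}
where $J^s=(1-\Delta)^{s/2}$, $f,g\in\cs(\rr^n)$, and
\begin{equation}\label{eq:holder}
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{q_1}+\frac1{q_2}.
\end{equation}
It matters in applications that the two pairs of exponents can differ. For example, algebra estimates use $p_1=q_2=p$ and $p_2=q_1=\infty$. The natural condition on the order is
\begin{equation}\tag{S}\label{S}
s>\max\{0,n(1/p-1)\}\quad\text{or}\quad s\in2\nn .
\end{equation}

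Grafakos and Oh \cite[Theorem 1]{GO} proved that \eqref{S} implies \eqref{eq:kp0} when $p<\infty$ and all four exponents lie in $(1,\infty]$; see also \cite{MS}. When $p<1$ and an exponent equals $1$, they obtained a weak-type bound. Bourgain and Li \cite{BL} treated $p=\infty$. Oh and Wu \cite{OW1} then reached the strong-type $L^1$ endpoints in the diagonal case $(q_1,q_2)=(p_1,p_2)$. In \cite[Theorem 1.1]{OW2} they showed that \eqref{S} implies the diagonal inequality for all $1\le p_1,p_2\le\infty$ and all weights $\lan x^a=(1+|x|^2)^{a/2}$ with $a\ge0$.

Douglas and Grafakos \cite{DG} extended that theorem to several factors. Muckenhoupt weights and multiple weights are studied in \cite{NT,DG,D}. Rules with four independent exponents in $(0,\infty]$ are available if Lebesgue norms are replaced by Hardy and Triebel-Lizorkin norms; see \cite{Bui} and, for the diagonal case, \cite{NT}. To our knowledge, the range of the Lebesgue space inequality \eqref{eq:kp0} has not been determined off the diagonal when an exponent equals $1$, nor when an exponent is less than $1$.

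We determine this range, with weights. A positive measurable function $w$ is \emph{tempered} if there are $C,N$ such that $w(x)\le C\lan{x-y}^Nw(y)$ for all $x,y$. Products of real powers of functions $\lan{x-x_0}$ and $\lan{x_j}$ are tempered. We use weights as multipliers, so the $L^p_{\lan x^a}$ norm of \cite{OW2} is $\|\lan x^{a/p}f\|_p$. The inequality under study is
\begin{equation}\label{eq:kp}
\|wJ^s(fg)\|_p\ls \|v_1J^sf\|_{p_1}\|v_2g\|_{p_2}+\|w_1f\|_{q_1}\|w_2J^sg\|_{q_2}.
\end{equation}
For $s=0$ it is a matter of H\"older's inequality, and we exclude this case.

\begin{thm}\label{main}
Let $s\in\rr\setminus\{0\}$, let $0<p,p_1,p_2,q_1,q_2\le\infty$ satisfy \eqref{eq:holder}, and let $w,v_1,v_2,w_1,w_2$ be tempered. Then \eqref{eq:kp} holds for all $f,g\in\cs(\rr^n)$ if and only if \eqref{S} holds,
\begin{equation}\tag{W}\label{W}
w\ls\min\{v_1v_2,\,w_1w_2\},
\end{equation}
and one of the following is true.
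\begin{itemize}
\item[(a)] $p_1,q_2\ge1$, and the parameters do not satisfy
\begin{equation}\tag{X}\label{X}
p_1=q_2=1,\qquad 1<p_2=q_1<\infty,\qquad s\le n(1-1/p_2).
\end{equation}
\item[(b)] $\min\{p_1,q_2\}<1$, $s\le1$, and one of the pairs $(p_1,p_2)$, $(q_1,q_2)$ lies in $(1,\infty)^2$.
\end{itemize}
\end{thm}

The diagonal case of (a) contains \cite[Theorem 1.1]{OW2} and extends it to all real powers of $\lan x$. The main novelties are already present without weights.
\begin{itemize}
\item Every off-diagonal $L^1$ endpoint outside \eqref{X} is of strong type.
\item The expected extension of \cite{GO,OW1} to all of $[1,\infty]^4$ is false. For instance, in $\rr^3$ with $1\le q\le\infty$ and $1/p=1+1/q$, the bound
\[
\|J^2(fg)\|_p\ls\|J^2f\|_1\|g\|_q+\|f\|_q\|J^2g\|_1
\]
holds exactly when $q<3$ or $q=\infty$.
\item In (a), the exponents $p_2$ and $q_1$ have no positive lower bound, and no Hardy space norm is needed.
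\end{itemize}
The theorem does not address weights with local zeros or singularities, so it does not contain the results for Muckenhoupt weights cited above.

We record the homogeneous version, with $D^s=(-\Delta)^{s/2}$, and the algebra endpoint.

\begin{cor}\label{cor}
Under \eqref{S} and \textup{(a)}, inequality \eqref{eq:kp0} also holds with $D^s$ in place of $J^s$. In particular, for every $s>0$ and $L\in\{J^s,D^s\}$,
\[
\|L(fg)\|_1\ls\|Lf\|_1\|g\|_\infty+\|f\|_\infty\|Lg\|_1 .
\]
\end{cor}

The method of \cite{BL,OW1,OW2} bounds each frequency block in two ways and sums a geometric series. It uses that $f$ and $J^sf$ lie in the same Lebesgue space. When $q_1<p_1$, we recover that situation by cutting space into balls selected by a stopping time. This is in the spirit of Nirenberg's covering proof of the interpolation inequalities \cite{N}. When $q_1>p_1=1$, we use that $\|e^{t\Delta}J^sf\|_1$ is monotone in $t$, so that its increments over all scales add up to at most $\|J^sf\|_1$. Such telescoping was used for $L^1$ Sobolev embeddings in \cite{ASW,St}. The threshold in \eqref{X} enters through a weak-type bound modeled on Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}; see also \cite{BSVY}, and see \cite{BM,Ch} for related exceptional cases of Gagliardo-Nirenberg inequalities. The counterexample for \eqref{X} is the potential of a random Cantor measure.

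Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:loc} removes the weights, proves (a) for $q_1\le p_1$, and shows that \eqref{S} and \eqref{W} are necessary. Section~\ref{sec:end} completes (a), proves Corollary~\ref{cor}, and disproves the inequality under \eqref{X}. Section~\ref{sec:com} treats $\min\{p_1,q_2\}<1$.

\section{Preliminary Notations}\label{sec:prelim}

We write $\nn=\{1,2,\dots\}$. Implicit constants may depend on $n$, $s$, the exponents and the weights. A prime on an exponent denotes its conjugate, and $\mathcal M$ is the Hardy-Littlewood maximal operator. Throughout,
\[
F=J^sf,\qquad G=J^sg,\qquad A=\|F\|_{p_1}\|g\|_{p_2},\qquad B=\|f\|_{q_1}\|G\|_{q_2}.
\]
Put $\kappa=0$ if $s\in2\nn$ and $\kappa=1$ otherwise.

Fix a smooth $\Phi$ equal to $1$ on $|\xi|\le1$ and $0$ on $|\xi|\ge2$, and let $\Psi=\Phi-\Phi(2\cdot)$. Set $f_0=\Phi(D)f$ and $f_k=\Psi(2^{-k}D)f$ for $k\ge1$.

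Let $J^s_\de=(\de^2-\Delta)^{s/2}$, so that $J_0^s=D^s$. We use the following standard facts.

\smallskip
(F1) Away from the origin, and with $s>-n$ if $\de=0$, the kernel of $J^s_\de$ is
\[
k^s_\de(x)=\frac1{\Gamma(-s/2)}\int_0^\infty(4\pi t)^{-n/2}e^{-\de^2t-|x|^2/4t}\,t^{-s/2-1}\,dt .
\]
It vanishes for $s\in2\nn$ and has constant sign otherwise. For $s>-n$ we have $|k_\de^s(x)|\ls|x|^{-n-s}$, and the reverse bound holds if $\de|x|\le2$ and $s\notin2\nn\cup\{0\}$. The kernel $k_1^s$ and its derivatives decay exponentially.

(F2) For $s>0$ and $\varphi\in\cs$, we have $|J_\de^s\varphi|\ls\lan x^{-n-s}$ uniformly in $0\le\de\le1$ \cite{GO}. The decay is uniformly rapid if $s\in2\nn$ or if $\widehat\varphi$ vanishes near $0$.

(F3) Suppose that $|\partial^\alpha(m-c)|\le C_\alpha\lan\xi^{-\ve-|\alpha|}$ for a constant $c$ and some $\ve>0$. Then the kernel of $m(D)-c$ is integrable against every polynomial. Hence $m(D)$ is bounded on $L^r$, $1\le r\le\infty$, with any tempered weight, and the bound involves finitely many $C_\alpha$.

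(F4) For $s>0$, $\lambda\ge1$ and $1\le r\le\infty$,
\[
\|J^sh\|_r+\lambda^s\|h\|_r\ls\|J^s_\lambda h\|_r .
\]
Indeed, $\lambda^sJ_\lambda^{-s}$ is convolution with a probability measure, and the symbol $\big(1-\frac{\lambda^2-1}{\lambda^2+|\xi|^2}\big)^{s/2}$ of $J^sJ_\lambda^{-s}$ has an absolutely convergent binomial expansion.

(F5) Let $r_1,r_2\ge1$ and $s>\max\{0,n(\frac1{r_1}+\frac1{r_2}-1)\}$. If $fg$ is supported in a ball of fixed radius, then the H\"older and Sobolev inequalities give $\|fg\|_1\ls\|J^sf\|_{r_1}\|g\|_{r_2}$.
\smallskip

We also use the Coifman-Meyer theorem in the form \cite[Theorem A]{GO}. It says that a bilinear multiplier with $|\partial^\alpha m(\xi,\eta)|\ls_\alpha(|\xi|+|\eta|)^{-|\alpha|}$ maps $L^{q_1}\times L^{q_2}$ to $L^p$ for $1<q_1,q_2<\infty$.

\section{Localization of the Kato-Ponce Inequality}\label{sec:loc}

\subsection{Lemmas}

\begin{lem}\label{le:cut}
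Let $s>0$, $1\le r\le\infty$, $N\ge0$, and $\chi\in C_c^\infty(B(0,R))$. Then
\[
\|J^s(\chi f)\|_r\ls\|\lan x^{-N}J^sf\|_r .
\]
The constant depends on $\chi$ only through $R$ and bounds for finitely many derivatives.
\end{lem}

\begin{proof}
We have $J^s(e^{i\eta\cdot x}f)=e^{i\eta\cdot x}m_\eta(D)F$, where
\[
m_\eta(\xi)-1=s\lan\xi^{-s}\int_0^1\eta\cdot(\xi+t\eta)\lan{\xi+t\eta}^{s-2}\,dt .
\]
This satisfies (F3) with $\ve=1$ and constants polynomial in $\eta$. Integration against $\widehat\chi(\eta)$ gives the case $N=0$.

In general, choose $\zeta\in C_c^\infty$ equal to $1$ on $B(0,R+1)$, and write $f=J^{-s}(\zeta F)+J^{-s}((1-\zeta)F)$. The first term is covered by the case $N=0$. By (F1), each derivative of the second term is $O(\|\lan x^{-N}F\|_r)$ on $B(0,R)$, which suffices.
\end{proof}

The next lemma works at smaller scales and allows any positive exponent on $f$.

\begin{lem}\label{le:scale}
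Let $s>0$, $1\le r\le\infty$, $0<u<r$, $0<\ell\le1$ and $N\ge0$. Let $\chi$ be supported in $B(x_0,7\ell)$, with $|\partial^\alpha\chi|\ls_\alpha\ell^{-|\alpha|}$. Put $\omega=\lan{(x-x_0)/\ell}^{-N}$. Then
\[
\|J^s_{1/\ell}(\chi f)\|_r\ls\|\omega J^sf\|_r+\ell^{-s-n/u+n/r}\|\omega f\|_u .
\]
\end{lem}

\begin{proof}
After translation and dilation, we have $\omega=\lan x^{-N}$ and the claim becomes
\[
\|J^s(\chi f)\|_r\ls a+b,\qquad a=\|\omega J^s_\ell f\|_r,\quad b=\|\omega f\|_u .
\]
Write $f=f_0+f^\sharp$. The symbols $(1-\Phi)(\ell^2+|\xi|^2)^{-s/2}$ and $(1-\Phi)\lan\xi^s(\ell^2+|\xi|^2)^{-s/2}$ satisfy (F3) uniformly in $\ell$. Thus
\[
\|\omega f^\sharp\|_r+\|\omega J^sf^\sharp\|_r\ls a .
\]
Let $\omega_1=\lan x^{-N-(n+1)/u}$. H\"older's inequality gives $\|\omega_1f_0\|_u\ls b+\|\omega_1f^\sharp\|_u\ls a+b$.

Since $f_0$ is reproduced by a fixed Schwartz kernel, $\|\omega_1f_0\|_\infty\ls\|\omega_1f_0\|_t$ for $t\ge1$. This extends to $t<1$ by absorption, using $\|h\|_1\le\|h\|_\infty^{1-t}\|h\|_t^t$. Therefore
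\[
\|\omega_1J^sf_0\|_\infty\ls\|\omega_1f_0\|_\infty\ls a+b .
\]
It follows that $\|\lan x^{-L}J^sf\|_r\ls a+b$ for large $L$. Now apply Lemma~\ref{le:cut}.
\end{proof}

\subsection{Removal of the Weights}

Let $B_0=B(0,\sqrt n)$. Choose a real $\chi\in C_c^\infty(B_0)$ whose translates $\chi_\nu=\chi(\cdot-\nu)$, $\nu\in\zz^n$, satisfy $\sum_\nu\chi_\nu^2=1$. For tempered $w$, $0<r\le\infty$ and large $L$,
\begin{align}
\Big\|w\sum_\nu h_\nu\Big\|_r&\ls\Big\|w(\nu)\|\lan{x-\nu}^Lh_\nu\|_r\Big\|_{\ell^r_\nu},\label{eq:sum1}\\
\Big\|w(\nu)\|\lan{x-\nu}^{-L}h\|_r\Big\|_{\ell^r_\nu}&\ls\|wh\|_r.\label{eq:sum2}
\end{align}
The first bound follows from $|\sum_\nu h_\nu(x)|\ls\sup_\nu\lan{x-\nu}^{n+1}|h_\nu(x)|$ and $\ell^r\subset\ell^\infty$. The second follows by summing under the integral.

\begin{prop}\label{pr:transfer}
Assume \eqref{S}, \eqref{W} and $p_1,q_2\ge1$. Then \eqref{eq:kp} follows from the unweighted estimate
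\begin{equation}\label{eq:local}
\|J^s(fg)\|_p+\kappa\|fg\|_1\ls A+B\qquad\text{for }f,g\in C_c^\infty(B_0).
\end{equation}
\end{prop}

\begin{proof}
Let $h_\nu=(\chi_\nu f)(\chi_\nu g)$. Outside $\nu+2B_0$, (F1) bounds $J^sh_\nu$ by $\kappa\|h_\nu\|_1$ times a rapidly decreasing function of $x-\nu$. Hence \eqref{eq:local} and Lemma~\ref{le:cut} give
\[
\|\lan{x-\nu}^LJ^sh_\nu\|_p\ls\|\lan{x-\nu}^{-L}F\|_{p_1}\|\chi_\nu g\|_{p_2}+\|\chi_\nu f\|_{q_1}\|\lan{x-\nu}^{-L}G\|_{q_2}.
\]
Apply \eqref{eq:sum1}, \eqref{W}, H\"older's inequality in $\nu$, and \eqref{eq:sum2}.
\end{proof}

If $p_1,p_2\ge1$, then (F5) controls the term $\kappa\|fg\|_1$ in \eqref{eq:local}. Consequently \eqref{eq:local} holds in two cases by known results:
\begin{itemize}
\item $q_1=p_1$, by the unweighted case of \cite[Theorem 1.1]{OW2}. This includes $p=\infty$.
\item $p<\infty$ and all four exponents exceed $1$, by \cite[Theorem 1]{GO}. This includes $1<p<\infty$.
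\end{itemize}
To prove the sufficiency of (a), we may therefore assume $p\le1$ and $q_1\ne p_1$.

\subsection{Proof of the Inequality for $q_1<p_1$}

Assume \eqref{S}, $p\le1$, $p_1,q_2\ge1$, and
\[
\tau:=\frac1{q_1}-\frac1{p_1}=\frac1{p_2}-\frac1{q_2}>0 .
\]
We prove \eqref{eq:local}. Normalize $\|f\|_{q_1}=\|g\|_{p_2}=1$, and let $\Lambda=K(A+B)=K(\|F\|_{p_1}+\|G\|_{q_2})$. Since $1\ls\|f\|_{p_1}\le\|F\|_{p_1}$, we can fix a constant $K\ge1$ such that $\Lambda^{1/\tau}>4+|2B_0|$. Define
\[
\sigma=|f|^{q_1}+|g|^{p_2}+|F/\Lambda|^{p_1}+|G/\Lambda|^{q_2}+\mathbf 1_{2B_0},\qquad m(\ell)=(\Lambda\ell^{n\tau+s})^{1/\tau}.
\]
A term with infinite exponent is omitted from $\sigma$; the corresponding function is then bounded by $\Lambda$. Note that $\int\sigma\le4+|2B_0|<m(1)$.

\medskip\noindent\textbf{The covering.}
For $x\in B_0$, let $\ell(x)$ be the largest $\ell$ with $\int_{B(x,\ell)}\sigma\ge m(\ell)$. Then $\ell(x)\le1$. Also $\inf\ell(x)>0$, because $\sigma\ge\mathbf 1_{2B_0}$ and $m(\ell)=o(\ell^n)$ as $\ell\to0$.

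Vitali's lemma gives finitely many disjoint balls $B_i=B(x_i,\ell_i)$, with $\ell_i=\ell(x_i)$ and $\ell_1\ge\ell_2\ge\cdots$, such that the balls $5B_i$ cover $B_0$. Put $m_i=m(\ell_i)$. By disjointness and maximality,
\begin{equation}\label{eq:stop}
\sum_im_i\ls1,\qquad\int_{B(x_i,\rho)}\sigma\le(\rho/\ell_i)^{n+s/\tau}m_i\quad\text{for }\rho\ge\ell_i .
\end{equation}

We use a partition of unity of Harvey-Polking type \cite{HP}. Take bumps $0\le\eta_i\le1$ adapted to $6B_i$ and equal to $1$ on $5B_i$, and set $\theta_i=\eta_i\prod_{j<i}(1-\eta_j)$. Then $\sum\theta_i=1$ on $B_0$. A given point lies in boundedly many $6B_j$ with radius in a given dyadic range. Thus $\sum_{j\le i}|\partial^\alpha\eta_j|\ls\ell_i^{-|\alpha|}$ for $\alpha\ne0$, and the product rule gives $|\partial^\alpha\theta_i|\ls\ell_i^{-|\alpha|}$. Let $\tilde\theta_i$ be adapted to $7B_i$ and equal to $1$ on $6B_i$. Then $fg=\sum h_i$, where $h_i=(\theta_if)(\tilde\theta_ig)$.

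\medskip\noindent\textbf{Estimate for one ball.}
Let $\omega=\lan{(x-x_i)/\ell_i}^{-N}$ with $N$ large. By \eqref{eq:stop},
\[
\|\omega F\|_{p_1}\ls\Lambda m_i^{1/p_1},\qquad
\ell_i^{-s-n\tau}\|\omega f\|_{q_1}\ls\ell_i^{-s-n\tau}m_i^{1/q_1}=\Lambda m_i^{1/p_1}.
\]
The analogous bounds hold for $g$. Lemma~\ref{le:scale} yields
\begin{equation}\label{eq:pieces}
\|J^s_{1/\ell_i}(\theta_if)\|_{p_1}\ls\Lambda m_i^{1/p_1},\qquad\|J^s_{1/\ell_i}(\tilde\theta_ig)\|_{q_2}\ls\Lambda m_i^{1/q_2}.
\end{equation}
Define $t$ by $1/t=1/p_1+1/q_2=1/p-\tau$. Condition \eqref{S} holds with $t$ in place of $p$. The diagonal inequality of \cite{OW2} for the pair $(p_1,q_2)$, together with (F4) and \eqref{eq:pieces}, gives $\|J^sh_i\|_t\ls\ell_i^s\Lambda^2m_i^{1/t}$. By H\"older's inequality,
\[
\|J^sh_i\|_{L^p(12B_i)}\ls\ell_i^{n\tau+s}\Lambda^2m_i^{1/t}=\Lambda m_i^{1/p}.
\]

If $\kappa=0$, then $J^sh_i$ vanishes outside $12B_i$. If $\kappa=1$, then $s>n/p-n$. In that case the rescaled form of (F5), with (F4) and \eqref{eq:pieces}, gives $\|h_i\|_1\ls\ell_i^{n-n/t+2s}\Lambda^2m_i^{1/t}$. By (F1),
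\[
\|J^sh_i\|_{L^p(\rr^n\setminus12B_i)}\ls\ell_i^{n/p-n-s}\|h_i\|_1\ls\Lambda m_i^{1/p}.
\]
Since $\ell_i\le1$, this also shows that $\|h_i\|_1\ls\Lambda m_i^{1/p}$.

Finally, $p\le1$ and \eqref{eq:stop} give
\[
\|J^s(fg)\|_p^p+\kappa\|fg\|_1^p\le\sum_i\big(\|J^sh_i\|_p^p+\kappa\|h_i\|_1^p\big)\ls\Lambda^p .
\]
This proves \eqref{eq:local}.

\subsection{Proof of the Sharpness of \eqref{S} and \eqref{W}}

The examples for \eqref{S} are those of \cite{GO,OW2}. We check them for the present exponents and weights. For $t\in\rr$ and $\nu\ne0$,
\begin{equation}\label{eq:mod}
N^{-t}e^{-iN\nu\cdot x}J^t(e^{iN\nu\cdot x}\varphi)\longrightarrow|\nu|^t\varphi\quad\text{in }\cs\text{ as }N\to\infty,
\end{equation}
uniformly for $\varphi$ in bounded subsets of $\cs$.

If $s<0$, take $f=e^{iNx_1}\varphi$ and $g=\bar f$, with $\varphi\neq0$. The right side of \eqref{eq:kp} tends to $0$, while the left side is a positive constant.

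If $0<s\le n/p-n$ and $s\notin2\nn$, take $f=\varphi(\cdot/\de)$ and $g=\bar f$, where $\varphi\ne0$ and $\widehat\varphi$ vanishes near $0$. After rescaling, (F2) and \eqref{eq:kp} show that $\|J_\de^s|\varphi|^2\|_{L^p(|x|\le1/\de)}\ls1$. By Fatou's lemma, $D^s|\varphi|^2\in L^p$. This contradicts the bound $|D^s|\varphi|^2|\gtrsim|x|^{-n-s}$ for large $|x|$ \cite[Lemma 1]{GO}.

If $s>0$, take $g=\varphi(\cdot-y)$ with $0\ne\varphi\in C_c^\infty$, and $f=e^{iNx_1}g$. Divide \eqref{eq:kp} by $N^s$ and let $N\to\infty$. We obtain $w(y)\ls v_1(y)v_2(y)$ uniformly in $y$. The other half of \eqref{W} is symmetric.

\section{The $L^1$ Endpoint}\label{sec:end}

\subsection{Lemmas}

In this subsection $p\le1$ and \eqref{S} holds. Let $\phi_k(x)=2^{kn}\lan{2^kx}^{-2n-2}$ and $f_k^*=\phi_k*|f_k|$. We have
\begin{equation}\label{eq:phi}
\phi_j*\phi_k\ls\phi_j\ls2^{(k-j)(n+2)}\phi_k\qquad\text{for }j\le k .
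\end{equation}
The function $f_k^*$ is comparable to a constant on each cube of side $2^{-k}$. Moreover $|f_k|\ls f_k^*\ls\mathcal Mf$ and $|J^sf_k|\ls2^{ks}f_k^*$.

Put $\cq_tf=(\sum_k(2^{kt}f^*_k)^2)^{1/2}$. By the Littlewood-Paley and Fefferman-Stein inequalities,
\begin{equation}\label{eq:sq}
\|\cq_tf\|_r\ls\|J^tf\|_r\qquad\text{for }1<r<\infty .
\end{equation}
With $\ve=\min\{1,s\}$ and all indices nonnegative, define
\[
U(f,g)=\sum_{j\le k}2^{ks-\ve(k-j)}f_k^*g_j^*,\qquad W(f,g)=\sum_{i,j}2^{js-s|i-j|}f_i^*g_j^* .
\]
As in \cite{BL}, we begin by subtracting the two leading terms of the Leibniz rule.

\begin{lem}\label{le:rem}
We have
\begin{gather}
|J^s(f_kg_j)-g_jJ^sf_k|\ls2^{k(s-1)+j}f_k^*g_j^*\qquad\text{for }k\ge j+3,\label{eq:off}\\
\Big\|\sum_{|j-k|\le2}J^s(f_kg_j)\Big\|_p\ls\Big\|\sum_{|j-k|\le2}2^{ks}f_k^*g_j^*\Big\|_p.\label{eq:diag}
\end{gather}
Consequently,
\begin{equation}\label{eq:rem}
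\|J^s(fg)-gF-fG\|_p\ls\|U(f,g)\|_p+\|U(g,f)\|_p .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:off}, multiply the symbol $\lan{\xi+\eta}^s-\lan\xi^s$ by cutoffs equal to $1$ on the spectra of $f_k$ and $g_j$. They can be chosen so that $|\xi+t\eta|\sim2^k$ on their support for $0\le t\le1$. The derivatives $\partial_\xi^\alpha\partial_\eta^\beta$ of the product are $O(2^{k(s-1)+j}2^{-k|\alpha|-j|\beta|})$. Its kernel is therefore $O(2^{k(s-1)+j}\phi_k(y)\phi_j(z))$.

For \eqref{eq:diag}, the function $h=f_kg_j$ has spectrum in $B(0,2^{k+4})$. By (F2),
\[
|J^sh(x)|\ls2^{ks}\int2^{kn}\lan{2^ky}^{-\gamma}|h(x-y)|\,dy ,
\]
where $\gamma=n+s$ if $\kappa=1$, and $\gamma$ is as large as we wish if $\kappa=0$. Choose $r$ with $n/\gamma<r<p$. Peetre's inequality \cite[\S1.3.1]{T} states that $|h(x-y)|\ls\lan{2^ky}^{n/r}(\mathcal M|h|^r(x))^{1/r}$. Applying it to the factor $|h|^{1-r}$ gives $|J^sh|\ls2^{ks}(\mathcal M|h|^r)^{1/r}$. The Fefferman-Stein inequality in $L^{p/r}(\ell^{1/r})$ now proves \eqref{eq:diag}.

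To get \eqref{eq:rem}, expand $f$ and $g$. Use \eqref{eq:off} and its symmetric version for $|j-k|\ge3$, and use \eqref{eq:diag} for $|j-k|\le2$. The remaining terms are bounded by $|f_kJ^sg_j|\ls2^{js}f_k^*g_j^*$ for $j\le k+2$, and by the symmetric estimate.
\end{proof}

Let $E_j$ denote averaging over dyadic cubes of side $2^{-j}$. The following is a case of Burkholder's concave function inequality \cite{Bu}.

\begin{lem}\label{le:burk}
If $u_j\ge0$ for $j\ge0$, then $\|\sum u_j\|_p\le p^{-1}\|\sum E_ju_j\|_p$.
\end{lem}

\begin{proof}
We may assume that the sums are finite and the right side is finite. Let $T_j=\sum_{i\le j}E_iu_i$ and $T=\sum_iE_iu_i$. Then $T_j$ is constant on dyadic cubes of side $2^{-j}$, and $u_j=0$ a.e.\ where $T_j=0$. Hence
\[
\int T^{p-1}\sum u_j\le\sum\int T_j^{p-1}u_j=\int\sum T_j^{p-1}(T_j-T_{j-1})\le\frac1p\int T^p .
\]
Conclude with H\"older's inequality, in the form
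\[
\int\Big(\sum u_j\Big)^p\le\Big(\int T^{p-1}\sum u_j\Big)^p\Big(\int T^p\Big)^{1-p}.\qedhere
\]
\end{proof}

In $U(f,g)$, the derivatives fall almost entirely on $f$, and \eqref{eq:sq} is not available for $F\in L^1$. The next lemma, which is the main step, replaces $U$ by the better balanced sum $W$.

\begin{lem}\label{le:tele}
If $p_1=1$ and $1<p_2\le\infty$, then $\|U(f,g)\|_p\ls\|W(f,g)\|_p+A$.
\end{lem}

\begin{proof}
Let $H_k=e^{4^{-k}\Delta}$. The function $f_k$ is obtained from $H_kF$ by a multiplier whose kernel is $O(2^{-ks}\phi_k)$. Thus $2^{ks}f_k^*\ls\phi_k*|H_kF|$. For $j\le k$, define
\[
d_{j,k}=e^{(4^{-j}-4^{-k})\Delta}|H_kF|-|H_jF| .
\]
The heat semigroup is positive and preserves integrals. So $d_{j,k}\ge0$ and $\int d_{j,k}=\|H_kF\|_1-\|H_jF\|_1$. The norms $\|H_kF\|_1$ increase with $k$ and are at most $\|F\|_1$. By telescoping,
\begin{equation}\label{eq:tele}
\sum_{j\ge0}\|d_{j,j+l}\|_1\le l\,\|F\|_1\qquad\text{for }l\ge0 .
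\end{equation}

For $0\le t\le4^{-j}$ we have $\phi_j\ls e^{t\Delta}\phi_j$. Together with \eqref{eq:phi}, this gives
\[
E_j(\phi_k*|H_kF|)\ls\phi_j*|H_kF|\ls\phi_j*(|H_jF|+d_{j,k}).
\]
Apply Lemma~\ref{le:burk} with $u_j=g_j^*\sum_{k\ge j}2^{-\ve(k-j)}\phi_k*|H_kF|$. Since $g_j^*$ is essentially constant on cubes of side $2^{-j}$,
\[
\|U(f,g)\|_p\ls\Big\|\sum_jg_j^*\,(\phi_j*|H_jF|)\Big\|_p+\Big\|\mathcal Mg\sum_{j,l}2^{-\ve l}\phi_j*d_{j,j+l}\Big\|_p .
\]
By H\"older's inequality and \eqref{eq:tele}, the second term is $O(\|g\|_{p_2}\|F\|_1)$.

For the first term, note that $|H_jJ^sf_i|\ls2^{is}\min\{1,2^{-L(i-j)}\}f_i^*$ for every $L>0$. With \eqref{eq:phi}, this gives
\[
\phi_j*|H_jF|\ls\sum_i2^{js-s|i-j|}f_i^* .
\]
So the first term is $O(\|W(f,g)\|_p)$.
\end{proof}

The last lemma follows the scheme of \cite{CDDD}: two weak-type bounds for one weighted measure on scales, followed by interpolation.

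\begin{lem}\label{le:gn}
Let $1<q\le\infty$ and $2/r=1+1/q$. If $q=\infty$ or $s>n/q'$, then
\[
\sum_k\|2^{ks/2}f_k^*\|_r^r\ls(\|F\|_1\|f\|_q)^{r/2}.
\]
\end{lem}

\begin{proof}
If $q=\infty$, then $r=2$ and the sum is $\ls\|J^{s/2}f\|_2^2=\int F\bar f\le\|F\|_1\|f\|_\infty$.

Otherwise, let $\beta=sq'>n$. Give $\{0,1,\dots\}\times\rr^n$ the measure $\nu$ that equals $2^{k\beta}dx$ on the $k$th copy of $\rr^n$, and set $\Theta(k,x)=2^{-k\beta/q}f_k^*(x)$. The sum to be estimated is $\|\Theta\|_{L^r(\nu)}^r$. Since $\|\Theta\|_r^2\ls\|\Theta\|_{1,\infty}\|\Theta\|_{q,\infty}$, it is enough to prove
\[
\|\Theta\|_{q,\infty}\ls\|f\|_q,\qquad\|\Theta\|_{1,\infty}\ls\|F\|_1 .
\]
If $\Theta(k,x)>\lambda$, then $2^{k\beta}\ls(\mathcal Mf(x)/\lambda)^q$. Summing over these $k$ and integrating in $x$ gives the first bound.

For the second, let $d\mu=|F|\,dx$. Let $\mathcal D_\lambda$ be the set of dyadic cubes with side $\ell(Q)\le1$ and $\mu(Q)>\lambda\ell(Q)^{n-\beta}$. Then
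\[
\nu\{2^{-k\beta}E_k|F|>\lambda\}=\sum_{Q\in\mathcal D_\lambda}\ell(Q)^{n-\beta}=\int\sum_{x\in Q\in\mathcal D_\lambda}\frac{\ell(Q)^{n-\beta}}{\mu(Q)}\,d\mu(x)\ls\frac{\|F\|_1}\lambda .
\]
Indeed, each term of the inner sum is less than $1/\lambda$, and the terms grow by a factor of at least $2^{\beta-n}>1$ as $Q$ shrinks. Now
\[
\Theta(k,x)\ls2^{-k\beta}\phi_k*|F|(x)\ls\sum_{z\in\zz^n}\lan z^{-2n-2}\,2^{-k\beta}E_k|F|(x+2^{-k}z).
\]
If $\Theta(k,x)>\lambda$, then $2^{-k\beta}E_k|F|(x+2^{-k}z)>c\lan z^{n+1}\lambda$ for some $z$. The map $(k,x)\mapsto(k,x+2^{-k}z)$ preserves $\nu$. Hence $\nu\{\Theta>\lambda\}\ls\sum_z\lan z^{-n-1}\|F\|_1/\lambda$.
\end{proof}

\subsection{Proof of the Inequality for $q_1>p_1$}

Assume \eqref{S} and (a). We have $q_1>p_1\ge1$ and $p_2>q_2\ge1$. If $p_1,q_2>1$, the estimate is in \cite{GO}. By symmetry we may assume $p_1=1$, so that $p\le1$. By \eqref{eq:rem}, (F5) and H\"older's inequality, \eqref{eq:local} will follow from
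\[
\|U(f,g)\|_p+\|U(g,f)\|_p\ls A+B .
\]

\noindent\textbf{The case $q_2>1$.}
Since $1/q_1+1/q_2\ge1$, both $q_1$ and $q_2$ are finite. The Cauchy-Schwarz inequality gives
\[
U(g,f)+W(f,g)\ls\cq_0f\cdot\cq_sg .
\]
By \eqref{eq:sq}, the $L^p$ quasi-norm of the right side is $O(B)$. Lemma~\ref{le:tele} finishes this case.

\medskip\noindent\textbf{The case $q_2=1$.}
Now $p_2=q_1=:q$. Since \eqref{X} is excluded, Lemma~\ref{le:gn} applies with $r=2p$. Therefore
\begin{align*}
\|W(f,g)\|_p^p&\le\sum_{i,j}2^{-sp|i-j|/2}\|2^{is/2}f_i^*\|_r^p\,\|2^{js/2}g_j^*\|_r^p\\
&\ls(\|F\|_1\|f\|_q\|G\|_1\|g\|_q)^{p/2}=(AB)^{p/2}.
\end{align*}
The same bound holds for $W(g,f)$. Apply Lemma~\ref{le:tele} to $U(f,g)$ and, with the roles of $f$ and $g$ exchanged, to $U(g,f)$.

\medskip
This completes the proof that (a) is sufficient. For Corollary~\ref{cor}, apply \eqref{eq:kp0} to $f(\cdot/\de)$ and $g(\cdot/\de)$. This gives the same inequality for $J_\de^s$, uniformly in $\de$. Let $\de\to0$. On the left use Fatou's lemma. On the right use (F2) and the uniform convergence $J_\de^sf\to D^sf$, $J_\de^sg\to D^sg$.

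\subsection{Proof of the Failure under \eqref{X}}

Let $1<q<\infty$, $1/p=1+1/q$ and $0<s\le n/q'$. Then
\[
d:=n-sq'\in[0,n),\qquad s<n .
\]
We will concentrate $F\ge0$ on a Cantor set, so that the same mass contributes to $J^s(f^2)$ at many scales.

Write $V_\de=k_\de^{-s}$, so that $V_0=c|x|^{s-n}$. For distinct points $x,y,z$ and $0\le\de\le1$, define
\[
\ck_\de(x,y,z)=J_\de^s\big[V_\de(\cdot-y)V_\de(\cdot-z)\big](x).
\]
The function in brackets is smooth near $x$ and belongs to $L^1(\lan\cdot^{-n-s})$. In both senses it depends continuously on $(\de,y,z)$. By (F1), $\ck$ is therefore jointly continuous in $(\de,x,y,z)$. It is translation invariant, and
\begin{equation}\label{eq:Kscale}
\ck_\de(rx,ry,rz)=r^{s-2n}\ck_{r\de}(x,y,z).
\end{equation}

\begin{lem}\label{le:five}
There are five distinct points $x,y_0,y_1,z_0,z_1$ such that
\[
\sum_{a,b\in\{0,1\}}(-1)^{a+b}\ck_0(x,y_a,z_b)\ne0 .
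\]
\end{lem}

\begin{proof}
Choose distinct points $y_0=0,y_1,z_0,z_1$ with $|z_0|\ne|z_1|$. Put
\[
\theta=V_0(\cdot-z_0)-V_0(\cdot-z_1),\qquad h=\big(V_0-V_0(\cdot-y_1)\big)\theta .
\]
Then $\nabla\theta(0)\ne0$, and the sum in the statement equals $D^sh(x)$.

Suppose that $D^sh$ vanishes off the four points. Then it is a finite sum $\sum_eP_e(\partial)\de_e$ of derivatives of Dirac masses at these points. The difference $h-\sum_eP_e(\partial)V_0(\cdot-e)$ has spectrum in $\{0\}$ and decays at infinity, so it is zero. Hence $\theta V_0-P_0(\partial)V_0$ is smooth near the origin.

Dilate this distribution by $\rho$, multiply by $\rho^{n-s}$, and let $\rho\to0$. A nonzero homogeneous part of $P_0$ of degree $j$ contributes $\rho^{-j}$ times a nonzero distribution. So $P_0$ must be the constant $\theta(0)$. Thus $(\theta(x)-\theta(0))|x|^{s-n}$ is smooth near $0$. But its odd part is $(\nabla\theta(0)\cdot x+O(|x|^3))|x|^{s-n}$, which is not $O(|x|)$. This is a contradiction.
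\end{proof}

By translation and dilation, we may place the five points in $(0,1)^n$. For every sufficiently large integer $M$, they lie in five mutually separated cubes $E,Y_0,Y_1,Z_0,Z_1$ of the grid of side $1/M$. By continuity, we can also arrange that, for some $c>0$, $0<\de_0\le1$ and a fixed sign,
\begin{equation}\label{eq:five}
\pm\sum_{a,b}(-1)^{a+b}\ck_\de(x,y_a,z_b)\ge c
\end{equation}
whenever $\de\le\de_0$, $x\in E$, $y_a\in Y_a$ and $z_b\in Z_b$. If $d>0$, we also require $M^d\ge2$ and $\lceil M^d\rceil\le M^n-3$. From now on, constants may depend on $M$ and $\de_0$.

\medskip\noindent\textbf{The tree.}
We build a rooted tree. A node $Q$ of depth $k$ has size $r_Q=\de_0M^{-k}$, a mass $m_Q$, and two distinguished children $Q'$ and $Q''$. The root has mass $2^{-1/(q-1)}$. Put
\[
c_Q=m_Q^q\,r_Q^{-d(q-1)},\qquad\Sigma_K=\sum_{\operatorname{depth}Q<K}c_Q .
\]
\begin{itemize}
\item If $d>0$, every node of depth $k$ has $N_k$ children of equal mass. We choose $N_k\in\{\lfloor M^d\rfloor,\lceil M^d\rceil\}$ so that $N_0\cdots N_{k-1}\sim M^{kd}$.
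\item If $d=0$, the only children are $Q'$ and $Q''$. Their masses are $m_Q-m_Q^q$ and $m_Q^q$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:tree}
m_{Q'}\sim m_Q,\qquad m_{Q''}\sim c_Q,\qquad\Sigma_K\to\infty .
\end{equation}
For $d>0$ this is clear, because $m_Q\sim r_Q^d$ and $c_Q\sim m_Q$.

For $d=0$, the first two claims follow from $m_Q^q\le m_Q/2$. Along the chain $Q,Q',(Q')',\dots$ the masses tend to zero. So the numbers $c$ along the chain add up to $m_Q$, and the children branching off the chain have total mass $m_Q$. Start at the root, repeat from all these children, and continue. Each round contributes the mass of the root to $\sum c_Q$, which proves the divergence.

Next we realize the nodes as random cubes. The root is $[0,\de_0)^n$. Given the cube of $Q$, let $\pi_Q$ be the homothety that maps $[0,1)^n$ onto it. Place $Q'$ at $\pi_Q(Y_a)$ and $Q''$ at $\pi_Q(Z_b)$, where $a=a_Q$ and $b=b_Q$ are independent fair bits, also independent across nodes. Any other children go to the images of fixed distinct grid cubes other than the five special ones. The sets $E_Q=\pi_Q(E)$ are pairwise disjoint in every realization.

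Fix $K\ge1$ and a nonnegative $\psi\in C_c^\infty((0,1)^n)$ with integral $1$. Define
\[
F=\sum_{\operatorname{depth}Q=K}m_Qr_Q^{-n}\,\psi\circ\pi_Q^{-1},\qquad f=g=V_1*F\in\cs .
\]

\noindent\textbf{Estimate for the right side.}
Let $d\mu=F\,dx$. Wolff's inequality \cite{HW}, \cite[Theorem 4.5.2]{AH} states that, for $0<sq'\le n$,
\[
\|V_1*\mu\|_q^q\ls\int\!\!\int_0^1\Big(\frac{\mu(B(x,r))}{r^{n-sq'}}\Big)^{q-1}\frac{dr}r\,d\mu(x).
\]
The scales $r\ge\de_0$ contribute $O(1)$. The scales $\de_0M^{-k-1}\le r\le\de_0M^{-k}$ contribute at most a constant times $M^{kd(q-1)}\sum_P\mu(P)^q$, where $P$ runs over the grid cubes of side $\de_0M^{-k}$.

For $k\le K$, this is comparable to $\sum_{\operatorname{depth}Q=k}c_Q$. For $k>K$, it is at most $CM^{-(k-K)(n-d)(q-1)}$ times the sum at depth $K$. The sum at depth $K$ is bounded by a constant times the sum at depth $K-1$. Hence $\|f\|_q^q\ls\Sigma_K$.

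We also have $\|F\|_1\le1$, and $f$ decays exponentially outside a fixed ball, uniformly in $K$. So the right side of \eqref{eq:kp} is $O(\Sigma_K^{1/q})$ in every realization.

\medskip\noindent\textbf{Estimate for the left side.}
Fix a node $Q$ of depth less than $K$, and fix all bits except $a=a_Q$ and $b=b_Q$. Then $E_Q$ is determined, and $f=f^\circ+f'_a+f''_b$. Here $f'_a$ and $f''_b$ are the potentials of the masses inside $Q'$ and $Q''$, and $f^\circ$ is independent of $a,b$. Consequently,
\[
\sum_{a,b}(-1)^{a+b}f^2=2(f_0'-f_1')(f_0''-f_1'').
\]
Apply $J^s$ and evaluate at $x\in E_Q$. Fubini's theorem, \eqref{eq:Kscale} and \eqref{eq:five} give
\[
\Big|\sum_{a,b}(-1)^{a+b}J^s(f^2)(x)\Big|\gtrsim m_{Q'}m_{Q''}r_Q^{s-2n}.
\]
At least one of the four terms is this large. Since $n/p+s-2n=-d/q'$, \eqref{eq:tree} yields
\[
\mathbb E\int_{E_Q}|J^s(f^2)|^p\gtrsim\big(m_Qc_Qr_Q^{-d/q'}\big)^p=c_Q^{(1+1/q)p}=c_Q .
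\]
Summing over $Q$, we obtain $\mathbb E\|wJ^s(f^2)\|_p^p\gtrsim\Sigma_K$. Thus \eqref{eq:kp} would imply $\Sigma_K\ls\Sigma_K^{p/q}$. This is impossible, since $p<q$ and $\Sigma_K\to\infty$.

\section{Commutator Estimates and Exponents below One}\label{sec:com}

It remains to consider $\min\{p_1,q_2\}<1$. By symmetry assume $p_1<1$, so that $p<1$. We may also assume \eqref{S} and \eqref{W}. Let
\[
T(f,g)=J^s(fg)-gJ^sf .
\]
We show that \eqref{eq:kp} is equivalent to
\begin{equation}\label{eq:com}
\|wT(f,g)\|_p\ls\|w_1f\|_{q_1}\|w_2G\|_{q_2},
\end{equation}
and that \eqref{eq:com} holds exactly when $s\le1$ and $1<q_1,q_2<\infty$. This will complete the proof of Theorem~\ref{main}. The positive part is a variant of the commutator estimates in \cite{KPV,Li}.

\subsection{Lemma}

\begin{lem}
Under the above assumptions, \eqref{eq:kp} and \eqref{eq:com} are equivalent.
\end{lem}

\begin{proof}
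By H\"older's inequality, $\|wgF\|_p\ls\|v_1F\|_{p_1}\|v_2g\|_{p_2}$. So \eqref{eq:com} implies \eqref{eq:kp}. Conversely, \eqref{eq:kp} implies
\begin{equation}\label{eq:com2}
\|wT(f,g)\|_p\ls\|v_1F\|_{p_1}\|v_2g\|_{p_2}+\|w_1f\|_{q_1}\|w_2G\|_{q_2}.
\end{equation}
Let $\eta>0$. Since $p_1<1$, there is a trigonometric polynomial $h$ with mean $1$ such that the mean of $|h|^{p_1}$ is at most $\eta^{p_1}$. Define $f^N=J^{-s}(h(N\cdot)F)$.

The difference $f^N-f$ is a finite linear combination of functions $J^{-s}(e^{iN\nu\cdot x}F)$ with $\nu\ne0$. By \eqref{eq:mod}, $\|w_1(f^N-f)\|_{q_1}\to0$ and $T(f^N,g)\to T(f,g)$ pointwise. Averaging of the periodic factor gives
\[
\limsup_{N\to\infty}\|v_1J^sf^N\|_{p_1}\le\eta\|v_1F\|_{p_1}.
\]
Insert $f^N$ in \eqref{eq:com2}, use Fatou's lemma, and let $\eta\to0$.
\end{proof}

\subsection{Proof of \eqref{eq:com}}

Let $s\le1$ and $1<q_1,q_2<\infty$. We first prove $\|T(f,g)\|_p\ls B$. Write $T(f,g)=I+II+III$, where
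\begin{gather*}
I=\sum_{j\ge k+3}J^s(f_kg_j),\qquad III=\sum_{k\ge j+3}T(f_k,g_j),\\
II=\sum_{|j-k|\le2}J^s(f_kg_j)-\sum_{j\ge k-2}g_jJ^sf_k .
\end{gather*}
The term $I$ is a Coifman-Meyer multiplier applied to $(f,G)$. By \eqref{eq:diag} and \eqref{eq:sq}, $\|II\|_p\ls\|\cq_0f\cdot\cq_sg\|_p\ls B$. If $s<1$, then \eqref{eq:off} gives $|III|\ls\cq_0f\cdot\cq_sg$. If $s=1$, then $III$ is, up to a constant factor, the sum over $1\le l\le n$ of the Coifman-Meyer multipliers
\[
\sum_{k\ge3}\Psi(2^{-k}\xi)\Phi(2^{3-k}\eta)\int_0^1\frac{\xi_l+t\eta_l}{\lan{\xi+t\eta}}\,dt
\]
applied to $(f,\partial_lg)$. Since $\|\nabla g\|_{q_2}\ls\|Jg\|_{q_2}$, the unweighted bound follows.

To insert the weights, write $T(f,g)=\sum_\nu T(\chi_\nu^2f,g)$. Let $\zeta\in C_c^\infty$ equal $1$ on $2B_0$, and put $\zeta_\nu=\zeta(\cdot-\nu)$. On $\nu+2B_0$, the $\nu$th term equals $T(\chi_\nu^2f,\zeta_\nu g)$. Outside this ball, it is bounded by a rapidly decreasing function of $x-\nu$ times
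\[
\|\chi_\nu^2f\,\zeta_\nu g\|_1+|g(x)|\,\|\chi_\nu^2f\|_1 .
\]
The unweighted bound, Lemma~\ref{le:cut}, (F3) and (F5) therefore give
\[
\|\lan{x-\nu}^LT(\chi_\nu^2f,g)\|_p\ls\|\chi_\nu^2f\|_{q_1}\|\lan{x-\nu}^{-L}G\|_{q_2}.
\]
Now \eqref{eq:sum1}, H\"older's inequality and \eqref{eq:sum2} prove \eqref{eq:com}.

\subsection{Proof of the Sharpness of (b)}

Suppose that \eqref{eq:com} holds. For $\varphi,g\in\cs$,
\[
N^{1-s}e^{-iNx_1}T(e^{iNx_1}\varphi,g)\longrightarrow-is\,\varphi\,\partial_1g
\]
pointwise as $N\to\infty$. Hence $s\le1$, and \eqref{S} gives $s>n/p-n$. Since $p<1$, it remains only to exclude $q_1\le1$ and $q_2\le1$.

By (F1), off the support of $f$ we have
\[
T(f,g)(x)=\int(g(y)-g(x))\,k_1^s(x-y)f(y)\,dy .
\]
Let $\varphi_\rho$ be a smooth, compactly supported approximate identity. Its $L^r$ quasi-norm with any tempered weight is $\sim\rho^{n/r-n}$. Also fix a nonzero $\psi\ge0$ in $C_c^\infty(\{1<|x|<2\})$.

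\medskip\noindent\textbf{The case $q_1\le1$.}
Take $f=\varphi_\rho$ and let $\rho\to0$. If $q_1<1$, we find that $(g(x)-g(0))k_1^s(x)=0$ for every $g$, which is absurd. If $q_1=1$, then $q_2<\infty$, $s>n/q_2$, and
\[
\big\||x|^{-n-s}(g(x)-g(0))\big\|_{L^p(|x|<1)}\ls\|w_2G\|_{q_2}.
\]
Let $g=\sum_{k=1}^K2^{k(n/q_2-s)}\psi(2^kx)$. The left side is $\sim K^{1/p}$. By (F2),
\[
|G|\ls\sum_{k=1}^K2^{kn/q_2}\lan{2^kx}^{-n-s}\ls(2^{-K}+|x|)^{-n/q_2}.
\]
Since $\|g\|_1\ls1$, the function $G$ also decays exponentially for $|x|>2$, uniformly in $K$. So the right side is $O(K^{1/q_2})$. This contradicts $1/p=1+1/q_2$.

\medskip\noindent\textbf{The case $q_2\le1<q_1$.}
Take $g=V*\varphi_\rho$, where $V=k_1^{-s}$, so that $G=\varphi_\rho$. By (F1), $V$ is radial and $-\partial_rV\sim r^{s-n-1}$ for $0<r\le1$. Let
\[
f=\sum_{k=1}^K\pm4^{kn/q_1}\psi(4^kx).
\]
The annuli $\Omega_k=\{3\le4^k|x|\le4\}$ are disjoint and miss the support of $f$. As $\rho\to0$, the contribution of the $k$th summand to $T(f,g)$ on $\Omega_k$ converges to a function of size
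\[
4^{k(n-s)}\cdot4^{k(n+s)}\cdot4^{kn/q_1}\cdot4^{-kn}=4^{kn(1+1/q_1)}.
\]
If $q_2<1$, the right side of \eqref{eq:com} tends to $0$, and $K=1$ already gives a contradiction.

If $q_2=1$, then $q_1<\infty$ and $1+1/q_1=1/p$. Averaging over the signs shows that the limit of $T(f,g)$ has expected $p$th power integral $\gtrsim1$ on each $\Omega_k$, $1\le k\le K$. By Fatou's lemma, \eqref{eq:com} gives $K\ls K^{p/q_1}$, which is false for large $K$. The proof of Theorem~\ref{main} is complete.

\end{document}
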